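\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathfrak F}
\newcommand{\A}{\mathscr A}
\newcommand{\FUSF}{\mathsf{FUSF}}
\newcommand{\WUSF}{\mathsf{WUSF}}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\symdif}{\mathbin{\triangle}}

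\title{Indistinguishability of Trees and of Pairs of Trees\\ in Uniform Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which unimodular random rooted networks have indistinguishable trees in their free and wired uniform spanning forests (FUSF and WUSF), removing the integrability hypothesis from the theorem of Hutchcroft and Nachmias. If the two forests differ, the trees of the FUSF are always indistinguishable. The trees of the WUSF are indistinguishable if and only if every invariantly defined bounded harmonic function is constant.

We also prove that under the hypotheses of Hutchcroft and Nachmias, and so on every Cayley graph, ordered \emph{pairs} of distinct WUSF trees are indistinguishable by invariant tail properties. For each $k\in\{2,3,\ldots,\infty\}$ we construct a nonamenable Cayley graph on which $j$-tuples of trees are indistinguishable in this sense exactly when $j\le k$.
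\end{abstract}

\section{Introduction}

An infinite network $G$ carries two canonical limits of weighted spanning trees of finite networks, the \textbf{free uniform spanning forest} (FUSF) and the \textbf{wired uniform spanning forest} (WUSF). Since the work of Pemantle \cite{Pem91} it has been known that these forests can have many trees. Benjamini, Lyons, Peres and Schramm \cite{BLPS} conjectured that on a unimodular transitive graph the trees are \emph{indistinguishable}: an invariantly defined property holds for all of them or for none. Lyons and Schramm \cite{LS99} had proved this for the infinite clusters of Bernoulli percolation.

Hutchcroft and Nachmias \cite[Theorem 1.9]{HN} proved the conjecture for both forests, on every unimodular random rooted network $(G,\rho)$ in which the total conductance at the root satisfies
\begin{equation}\label{eq:moment}
\E[c(\rho)]<\infty .
\end{equation}
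They also showed by example that the conclusion can fail without \eqref{eq:moment}. Tim\'ar \cite{Timar} independently treated the FUSF of unimodular transitive graphs on which the two forests differ. Baccelli and Khezeli \cite{BK} recently found a simpler proof for the WUSF, again assuming finite expected degree.

Hutchcroft \cite{H20} considered several trees at once. If $G$ is Liouville (all bounded harmonic functions are constant) and its WUSF trees are one-ended, then for every $k$ the $k$-tuples of distinct trees are indistinguishable by \emph{tail} properties, those insensitive to finite modifications. He also observed that on a planar hyperbolic Cayley graph, the cross-ratio of the limit points is an invariant tail function that distinguishes quadruples of trees. These results leave two matters unsettled.

\begin{question*}
On which unimodular networks are the trees indistinguishable? Without the Liouville property, how many trees can be examined together before they become distinguishable?
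\end{question*}

We answer both questions. Call a function of a vertex \textbf{invariant} if it is a Borel function of the isomorphism class of the network rooted at that vertex. The remaining definitions are in Section~\ref{S:properties}.

\begin{thm}[Indistinguishability without integrability]\label{T:main}
Let $(G,\rho)$ be any unimodular random rooted network.
\begin{enumerate}
\item If $\FUSF_G\ne\WUSF_G$ almost surely, then the trees of the FUSF are indistinguishable.
\item The trees of the WUSF are indistinguishable if and only if every bounded invariant harmonic function is almost surely constant on $G$.
\end{enumerate}
\end{thm}

Conditioning on whether the two forests agree preserves unimodularity, so the theorem decides every case. The criterion in (2) follows from \eqref{eq:moment}, but holds much more widely. For instance, it holds for i.i.d.\ conductances of arbitrary law on any Cayley graph.

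The next theorem strengthens the conclusion in the original setting.

\begin{thm}[Indistinguishability of pairs]\label{T:pairssimple}
Let $\F$ be the WUSF of a unimodular transitive graph, and let $\A$ be an automorphism-invariant tail property of pairs of components. Then almost surely either all ordered pairs of distinct trees of $\F$ have property $\A$, or none do.
\end{thm}

The number two is optimal, and it is the only constraint.

\begin{thm}[Every order occurs]\label{T:range}
For each $k\in\{2,3,\ldots,\infty\}$ there is a nonamenable Cayley graph on which $j$-tuples of distinct WUSF trees are indistinguishable by automorphism-invariant tail properties if and only if $j\le k$.
\end{thm}

The WUSF of a nonamenable Cayley graph has infinitely many trees \cite{BLPS}, so no case is vacuous. Such a graph is never Liouville. The case $k=\infty$ therefore shows that, for invariant properties, the Liouville hypothesis of \cite{H20} is not necessary.

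\medskip
\noindent\textbf{Organization.} The rest of this section outlines the proofs, collects background, and states the general form of Theorem~\ref{T:pairssimple}. Section~\ref{S:free} proves Theorem~\ref{T:main}(1). Section~\ref{S:wired} proves Theorem~\ref{T:main}(2) and the results on pairs. Section~\ref{S:range} proves Theorem~\ref{T:range}.

\subsection{About the proof}

We do not use pivotal edges. Instead, the ergodic theorem lets us read the type of a tree from any one of its infinite branches (Proposition~\ref{P:branch}). The walk used for this ignores the conductances, so no integrability is needed. For the FUSF, the update-tolerance of \cite{HN} then moves a branch from one tree to another and forces their types to agree. Moving branches is also central in \cite{Timar,APT}.

For the WUSF, we show that a tail property of $k$ trees is a property of their limit points in the Poisson boundary (Theorem~\ref{T:boundary}). This was suggested in \cite[\S3]{H20}, and our proof uses the resampling scheme of \cite{HN,H20}. Baccelli and Khezeli \cite{BK} have already reduced general properties to tail properties in unimodular one-ended forests, and have extended the results of \cite{H20} to non-Liouville graphs. The one-ended case of Proposition~\ref{P:branch}, and Theorem~\ref{T:boundary}, thus overlap with their work, and we claim no priority for these two tools. We prove them in the form that we need.

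Indistinguishability of $k$-tuples then becomes ergodicity of the $k$th power of the boundary. For $k=2$ we adapt the proof of Kaimanovich's double ergodicity theorem \cite{Kai03} to random networks whose stationary measure may be infinite. The graphs in Theorem~\ref{T:range} are lamplighter graphs over $\Z$ in which each lamp records, as a parity, the side from which it was first reached. It takes $k+1$ independent walks to read this parity. The parity gadget is of the kind used by Cai, F\"urer and Immerman \cite{CFI}. Monod \cite{Monod} used Bernoulli shifts to obtain actions of lamplighter groups with ergodic powers in a different context.

\subsection{Background and definitions}

\subsubsection{Notation}

A \textbf{network} is a connected, locally finite graph $G=(V,E)$ with conductances $c:E\to(0,\infty)$. We write $c(v)$ for the total conductance at $v$, and $e^-,e^+$ for the tail and head of an oriented edge. The random walk $X$ chooses edges with probabilities proportional to their conductances. The component of $v$ in $\omega\subseteq E$ is $K_\omega(v)$.

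A \textbf{ray} is a one-way infinite simple path. A \textbf{branch} of a tree is an infinite component left by deleting one edge, and the \textbf{core} is the union of the bi-infinite simple paths. In a one-ended tree, the \textbf{future} of $v$ is the ray starting at $v$, and the \textbf{past} of $v$ is the finite set of vertices whose future contains $v$.

\subsubsection{Uniform spanning forests}

See \cite{LP} for the general theory. On a transient network, \textbf{Wilson's algorithm rooted at infinity} \cite[Theorem 5.1]{BLPS} samples the WUSF as follows. Take the vertices in any order, run an independent walk from each until it hits the forest built so far (or forever), and add its loop-erasure $\LE$. We use two further facts.

\begin{itemize}
\item \emph{Update-tolerance} \cite[Corollary 2.4]{HN}. Let $\F$ be the FUSF of a network and $e$ an oriented edge that is not a loop. There is a random forest, coupled with $\F$, whose law is absolutely continuous with respect to that of $\F$ and which, when $e\notin\F$, equals $(\F\cup\{e\})\setminus\{d\}$ for some $d\in\F$ incident to $e^-$.
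\item \emph{Intersections} \cite[Theorem 1.1]{LPS}. Let $X,X'$ be independent walks on a transient network. On the event that their ranges have infinite intersection, $X'$ meets $\LE(X)$ almost surely (a.s.).
\end{itemize}

\subsubsection{Unimodular random networks}

A random rooted network $(G,\rho)$ is \textbf{unimodular} if it satisfies the mass-transport principle
\[
\E\sum_{v}f(G,\rho,v)=\E\sum_v f(G,v,\rho)
\]
for every Borel $f\ge0$ on isomorphism classes of doubly rooted networks. Unimodularity is preserved by adjoining either forest, by passing to the component of the root, and by conditioning on an event that does not depend on the root. What holds a.s.\ at the root holds a.s.\ at every vertex. See \cite{AL} for these facts. Neither part of the next theorem assumes \eqref{eq:moment}.

\begin{thm}[\cite{H18}; {\cite[Theorem 1.12]{HN}}]\label{T:ends}
Let $(G,\rho)$ be unimodular. If $G$ is transient, then a.s.\ every WUSF tree is one-ended. If $\FUSF_G\neq\WUSF_G$, then a.s.\ every FUSF tree has infinitely many ends.
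\end{thm}

\subsubsection{The Poisson boundary}

On a transient network the walk converges a.s.\ to a point $X_\infty$ of the Martin boundary $\partial G$. The laws of $X_\infty$ from different starting points are equivalent. Every bounded harmonic function has the form $h(v)=\E_v\phi(X_\infty)$ with $\phi$ bounded, and then $h(X_n)\to\phi(X_\infty)$ a.s.\ \cite[\S24]{Woess}.

A function on $V^k$ is \textbf{separately harmonic} if it is harmonic in each variable. We write $\bX=(X^1,\ldots,X^k)$ for independent walks, started from $\bv\in V^k$ under $\P_\bv$.

\begin{lemma}\label{L:product}
Every bounded separately harmonic function has the form $H(\bv)=\E_\bv\phi(\bX_\infty)$ for a bounded measurable $\phi$. Almost surely,
\[
\phi(\bX_\infty)=\lim_n H(\bX_n)=\lim_{n_1}\cdots\lim_{n_k}H(X^1_{n_1},\ldots,X^k_{n_k}).
\]
\end{lemma}

\begin{proof}
Fix the starting points and let $Y$ be the limit of the martingale $H(\bX_n)$. Then $H(X^1_{n_1},\ldots,X^k_{n_k})$ is the conditional expectation of $Y$ given the first $n_i$ steps of each $X^i$, so the iterated limits in any order equal $Y$. Taking $n_i\to\infty$ first shows that $Y$ is fixed by conditional expectation given $X^i_\infty$ and the other walks. By independence, the composition of these $k$ conditional expectations is $\E[\,\cdot\mid\bX_\infty]$. Hence $Y=\phi(\bX_\infty)$. Conditioning on $X^i_{n_i}=v_i$ for each $i$ gives the claims for all starting points.
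\end{proof}

\subsection{Component properties and tail properties}\label{S:properties}

The following definitions come from \cite{HN,H20}.

\begin{defn}
A \textbf{$k$-component property} is a Borel set $\A$ of isomorphism classes of triples $(G,\omega,\bv)$, with $\omega\subseteq E$ and $\bv\in V^k$, such that membership is unchanged by moving each $v_i$ within $K_\omega(v_i)$. It is a \textbf{tail} property if
\begin{equation}\label{eq:tail}
(G,\omega,\bv)\in\A\iff(G,\omega',\bv)\in\A
\end{equation}
whenever $\omega\symdif\omega'$ and all the sets $K_\omega(v_i)\symdif K_{\omega'}(v_i)$ are finite.
\end{defn}

On a fixed graph these are the automorphism-invariant properties. The trees of a random forest are \textbf{indistinguishable} if for every $1$-component property, a.s.\ all trees have it or none do. Indistinguishability of $k$-tuples by tail properties is defined in the same way, using ordered tuples of distinct trees. Here is the general form of Theorem~\ref{T:pairssimple}.

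\begin{thm}\label{T:pairs}
Let $(G,\rho)$ be a unimodular random rooted network on which the random walk satisfies
\begin{equation}\label{eq:rec}
\liminf_{n\to\infty}c(X_n)<\infty\quad\text{a.s.}
\end{equation}
Then the trees of the FUSF are indistinguishable, the trees of the WUSF are indistinguishable, and pairs of WUSF trees are indistinguishable by tail properties. Condition \eqref{eq:moment} implies \eqref{eq:rec}.
\end{thm}

\begin{example}[Random conductances]
Give i.i.d.\ conductances, with any law on $(0,\infty)$, to a unimodular random graph with degrees at most $D$. Choose $M$ so that $\P(c(v)>M\mid\text{the graph})\le(2D)^{-(D+1)}$ for all $v$. A simple path with $n$ vertices contains at least $n/(D+1)$ pairwise non-adjacent vertices, so it lies in $\{v:c(v)>M\}$ with probability at most $(2D)^{-n}$. Counting paths shows that this set has only finite components. The walk is therefore outside it infinitely often, and \eqref{eq:rec} holds.
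\end{example}

\subsubsection{Sharpness}

Theorem~\ref{T:range} shows that pairs cannot be replaced by triples in Theorem~\ref{T:pairssimple}. Its other restrictions are needed as well.

\emph{The property must be tail.} In $\Z^9$ some pairs of trees are adjacent and others are not \cite{BKPS}.

\emph{The graph must be unimodular}, although this is unnecessary for tail properties of single trees \cite[Theorem 1.20]{HN}. Fix an end of the $5$-regular tree, join each vertex to its grandparent, and add a perfect matching on each set of four siblings. The resulting graph is transitive. The original edges are those in six triangles, and the parent of a vertex is the original neighbour adjacent to the other four, so automorphisms preserve this structure. Consider the property that the rays of two trees eventually lie among the respective descendants of two matched siblings. A walk stays among the descendants of its starting point with positive probability. Starting Wilson's algorithm from three siblings shows that, with positive probability, one pair has the property and another does not.

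\emph{The forest must be wired.} Pete and Tim\'ar \cite{PT} found a regular tree and a finite transitive graph $W$ whose Cartesian product has infinitely many FUSF trees. The two forests differ on this graph. At most $|W|$ disjoint rays converge to one end of the product, so by Theorem~\ref{T:ends} each FUSF tree $T$ accumulates at several ends. The bi-infinite geodesics joining these ends cover a set $C(T)\times W$, where $C(T)$ is a subtree. The distance between $C(T)$ and $C(T')$ is an invariant tail function. Since $T$ meets every copy of $W$ over $C(T)$, no vertex is in more than $|W|$ of these subtrees. Finitely many pairwise intersecting subtrees always share a vertex. Applying this to the $r$-neighbourhoods of the $C(T)$ shows that their distances are unbounded, so they distinguish pairs.

\section{Indistinguishability of FUSF components}\label{S:free}

This section proves Theorem~\ref{T:main}(1). Proposition~\ref{P:branch} will also be used for the WUSF.

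Given a forest $\omega$, put
\[
a(u,v)=\frac1{\deg_\omega u+\deg_\omega v}
\]
for $u,v$ adjacent in $\omega$. The \textbf{balanced walk} $Z$ moves from $u$ to each $\omega$-neighbour $v$ with probability $a(u,v)$, and otherwise stays at $u$. Its transition matrix is symmetric. On an infinite tree it is therefore not positive recurrent, and its visits to any finite set have density zero a.s.

\subsection{All branches are transient}

\begin{lemma}\label{L:transient}
Let $(T,\rho)$ be a unimodular random tree with infinitely many ends a.s. Then a.s.\ every branch of $T$ is transient for the conductances $a$.
\end{lemma}

\begin{proof}
Let $S$ be the set of vertices $v$ such that $T\setminus v$ has at least two transient components. We first show that $S\neq\emptyset$ a.s. If not, condition on $S=\emptyset$. A unimodular tree with infinitely many ends has expected degree greater than $2$, possibly infinite \cite[Theorem 6.2]{AL}. Let $T_M$ consist of the edges whose endpoints both have degree at most $M$, and choose $M$ and $p<1$ with $p\,\E\deg_{T_M}\rho>2$. Finite unimodular trees have expected degree less than $2$, so Bernoulli-$p$ percolation on $T_M$ has an infinite cluster with positive probability. Thus, with positive probability, some component $T'$ of $T_M$ has $p_c<1$.

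Root $T'$ and consider the vertices whose descendant subtree has $p_c<1$. This set contains the root, and each of its members has a child in it. It cannot be a single ray, since then percolation with parameter less than one would have no infinite path on or off that ray. So some vertex has two children in the set. A tree with $p_c<1$ is transient for unit conductances \cite{Lyons90}, and $a\ge1/(2M)$ on $T_M$. This vertex therefore belongs to $S$, a contradiction.

Now let every vertex send unit mass to the nearest vertex of the subtree spanned by $S$. All vertices of a branch disjoint from $S$ would send their mass to the same vertex. By the mass-transport principle, every branch $C$ therefore contains some $v\in S$. All but one of the components of $T\setminus v$ lie in $C$, so $C$ is transient.
\end{proof}

\subsection{A branch determines the type of its tree}

\begin{prop}\label{P:branch}
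Let $(G,\rho,\F)$ be unimodular, where $\F$ is a spanning forest whose trees are a.s.\ all one-ended, or a.s.\ all have infinitely many ends. Let $f$ be the indicator of a $1$-component property. For almost every $G$ there is a set $\Omega_G$ of forests, of full conditional probability, such that
\[
f(G,\omega,v)=f(G,\omega',v)
\]
whenever $\omega,\omega'\in\Omega_G$, the set $\omega\symdif\omega'$ is finite, and $v$ lies in an infinite component of $\omega\cap\omega'$.
\end{prop}

\begin{proof}
We omit $G$ from the notation. Choose Borel functions $g_j(\omega,v)\in[0,1]$, each depending only on a ball of fixed radius about $v$, with $\E|f-g_j|(\F,\rho)\le2^{-j}$. Let $Z$ be the balanced walk on $\F$ from $\rho$. By symmetry and the mass-transport principle, $(G,\F,Z_n)$ is stationary. The ergodic averages of $|f-g_j|$ along $Z$ thus converge to a limit with mean at most $2^{-j}$, and these limits tend to zero a.s.\ as $j\to\infty$. Since $f$ is constant along $Z$, the identity
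\begin{equation}\label{eq:freq}
f(\omega,Z_0)=\lim_{j\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n<N}g_j(\omega,Z_n)
\end{equation}
holds a.s.\ for $\omega=\F$.

Let $\Omega_G$ be the set of spanning forests whose trees have the assumed number of ends and for which \eqref{eq:freq} holds a.s.\ from every starting vertex. In the infinitely-ended case, require also that every branch is transient. By the above and Lemma~\ref{L:transient}, this set has full measure.

Let $\omega,\omega',v$ be as in the statement, and take a ray from $v$ in $\omega\cap\omega'$. The branches of $\omega$ beyond successive edges of this ray decrease to the empty set. Choose one, $C$, such that neither $C$ nor the vertex to which it is attached is incident to $\omega\symdif\omega'$. Then $C$ is a branch of both trees of $v$, and the two balanced walks have the same transition probabilities from vertices of $C$. Moreover, for each $j$ we have $g_j(\omega,u)=g_j(\omega',u)$ for all but finitely many $u$.

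In the infinitely-ended case, start both walks at one vertex of $C$ and couple them until they leave $C$. With positive probability they never do, and then the right-hand sides of \eqref{eq:freq} agree.

In the one-ended case, the complement of $C$ in each of the two trees is finite. Deleting the times spent outside $C$ does not change \eqref{eq:freq}. Each excursion from $C$ returns to the vertex from which it left, so the two processes obtained by this deletion have the same law. Again the two values of $f$ agree.
\end{proof}

\subsection{Proof of Theorem \ref{T:main} for the FUSF}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Let $f$ be the indicator of a component property. By Theorem~\ref{T:ends}, Proposition~\ref{P:branch} applies. Fix a typical $G$ and put $\Omega_0=\Omega_G$. Let $\Omega_{m+1}$ be the set of $\omega\in\Omega_m$ such that, for every oriented edge $e$ joining distinct trees of $\omega$, some $d\in\omega$ incident to $e^-$ satisfies $(\omega\cup\{e\})\setminus\{d\}\in\Omega_m$. Update-tolerance shows inductively that each $\Omega_m$ has full measure, and hence so does $\Omega_\infty=\bigcap_m\Omega_m$. There are finitely many choices for $d$, so for $\omega\in\Omega_\infty$ we may choose $d$ so that the new forest is again in $\Omega_\infty$.

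It suffices to show that $f(\omega,x)=f(\omega,y)$ for every $\omega\in\Omega_\infty$ and every edge $e$ of $G$ from $x$ to $y$. We induct on the distance $n$ in $\omega$ from $x$ to the core of its tree. We may assume that $x$ and $y$ are in distinct trees. Choose $d$ as above, let $z$ be its other endpoint, and let $\omega'=(\omega\cup\{e\})\setminus\{d\}\in\Omega_\infty$. Deleting $d$ splits $K_\omega(x)$ into parts $A\ni x$ and $B\ni z$. The part $B$ is a tree of $\omega'$ and hence infinite. Proposition~\ref{P:branch}, applied at $y$ and at $z$, gives
\[
f(\omega',x)=f(\omega',y)=f(\omega,y),\qquad f(\omega',z)=f(\omega,z)=f(\omega,x).
\]
If $A$ is infinite, the proposition also gives $f(\omega,x)=f(\omega',x)$, and we are done. If $A$ is finite, then $K_\omega(x)$ and $B$ have the same core. So $n\ge1$, and $z$ is at distance $n-1$ from the core of its tree in $\omega'$. The induction hypothesis, applied to $\omega'$ and the edge $d$ oriented from $z$ to $x$, gives $f(\omega',z)=f(\omega',x)$. This completes the induction.
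\end{proof}

\section{Indistinguishability of WUSF components}\label{S:wired}

This section proves Theorem~\ref{T:main}(2) and Theorem~\ref{T:pairs}.

\subsection{Tail properties are boundary properties}

In this subsection $G$ is a fixed transient network whose WUSF $\F$ has one-ended trees a.s. The future of $v$ has the law of a loop-erased walk, which is a subsequence of the walk. It therefore converges a.s.\ to a point $\xi(v)\in\partial G$. Write $\xi(\bv)=(\xi(v_1),\ldots,\xi(v_k))$. A $k$-component property is \textbf{essentially tail} if the condition \eqref{eq:tail} holds for $\omega,\omega'$ in some set of full $\WUSF_G$-measure.

\begin{thm}\label{T:boundary}
For every essentially tail $k$-component property $\A$ there is a measurable $A\subseteq(\partial G)^k$ such that, almost surely, for all $\bv$ whose coordinates lie in distinct trees,
\[
(G,\F,\bv)\in\A\iff\xi(\bv)\in A .
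\]
\end{thm}

\begin{proof}
Let $f$ be the indicator of $\A$, and let $V_n$ be finite sets increasing to $V$. Let $U_n$ be the set of vertices whose past lies in $V_n$. These finite sets increase to $V$ a.s. Let $\F_n$ be the union of the futures of the vertices outside $V_n$; its vertex set is $V\setminus U_n$.

Given $\F_n$, the rest of $\F$ can be sampled by Wilson's algorithm with the walks stopped on leaving $U_n$. This is \cite[Lemma 4.1]{HN}. To see it, start the algorithm from the finitely many vertices outside $V_n$ that are adjacent to $V_n$. This determines $U_n$. Later walks from outside $V_n$ cannot enter $V_n$, and later walks from $U_n$ stop when they leave $U_n$, if not before.

\emph{Step 1: the boundary function.} Take walks $\bX$ independent of $\F$. Let $y^n_i$ be the first vertex of $X^i$ outside $U_n$, and set
\[
H_n(\bv)=\E_\bv f(\F,\by^n).
\]
By the Markov property, $H_n(\bv)$ differs from its one-step average in the $i$th variable by at most $\P(v_i\notin U_n)$. Passing to a subsequence, we may assume that $H_n$ converges pointwise to a separately harmonic function $H$. Write $H(\bv)=\E_\bv\phi(\bX_\infty)$ as in Lemma~\ref{L:product}.

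Fix distinct $v_1,\ldots,v_k$, extend them to an enumeration of $V$, and take independent walks $X^1,X^2,\ldots$ from these vertices, independent of $\F$. We claim that for every bounded function $J$ of these walks,
\begin{equation}\label{eq:weak}
\E[f(\F,\by^n)J]\longrightarrow\E[\phi(\bX_\infty)J].
\end{equation}
By approximation in $L^1$, we may assume that $J$ depends only on the first $t$ steps of the walks. With probability tending to one, $X^1,\ldots,X^k$ stay in $U_n$ up to time $t$. The left side is therefore $\E[H_n(\bX_t)J]+o(1)$. This tends to $\E[H(\bX_t)J]$, which equals the right side.

\emph{Step 2: resampling.} Let $\F^n$ be obtained by completing $\F_n$ with the walks $X^1,X^2,\ldots$ in this order. Let $\F^\infty$ be obtained from the same walks by Wilson's algorithm rooted at infinity. All these forests have law $\WUSF_G$. Moreover $\F^n\to\F^\infty$ a.s.\ in the product topology. Indeed, the walks are transient and $U_n\uparrow V$, so by induction on $i$ the $i$th path added in $\F^n$ eventually agrees with that in $\F^\infty$ on any given finite set.

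Let $D$ be the set of forests in which $v_1,\ldots,v_k$ are in distinct trees, and let $B$ be a cylinder event. Put $I_n=\one(\F^n\in B\cap D)$ for $n\le\infty$. The set $B\cap D$ is closed, so $\limsup I_n\le I_\infty$. Since $\E I_n=\E I_\infty$, it follows that $I_n\to I_\infty$ in $L^1$.

If $\F^n\in D$, none of the first $k$ walks was stopped by an earlier path, so $v_i$ is joined to $y^n_i$ in $\F^n$. The forests $\F^n$ and $\F$ differ in finitely many edges, and the two trees of $y^n_i$ have the same vertices outside $U_n$. Hence $f(\F^n,\bv)=f(\F,\by^n)$ a.s.\ on this event. Similarly, if $\F^\infty\in D$, then the future of $v_i$ in $\F^\infty$ is $\LE(X^i)$, which converges to $X^i_\infty$. Using \eqref{eq:weak} with $J=I_\infty$, we obtain
\begin{align*}
\E[f(\F,\bv);\,\F\in B\cap D]&=\lim_n\E[f(\F,\by^n)I_n]=\E[\phi(\bX_\infty)I_\infty]\\
&=\E[\phi(\xi(\bv));\,\F\in B\cap D].
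\end{align*}
As $B$ was arbitrary, $f(\F,\bv)=\phi(\xi(\bv))$ a.s.\ on $D$. Take $A=\{\phi=1\}$.
\end{proof}

Let $u_\A(\bv)$ be the probability that the coordinates of $\bv$ lie in distinct trees and that these trees have property $\A$. Let $\Delta$ be the event that the ranges of $X^1,\ldots,X^k$ have finite pairwise intersections.

\begin{corollary}\label{C:harmonic}
In the setting of Theorem~\ref{T:boundary},
\begin{equation}\label{eq:HA}
H_\A(\bv):=\lim_n\E_\bv u_\A(\bX_n)=\P_\bv(\Delta,\ \bX_\infty\in A),
\end{equation}
and $H_\A$ is separately harmonic. If $H_\A\equiv0$, then a.s.\ no tuple of distinct trees has property $\A$; otherwise a.s.\ some tuple does. If $H_\A$ is constant, then a.s.\ all tuples of distinct trees have property $\A$ or none do.
\end{corollary}

\begin{proof}
Let $D_0$ be the event that $X^j$ avoids $\LE(X^i)$ for all $i<j\le k$, and let $D_n$ be the same event for the walks with their first $n$ steps removed. Wilson's algorithm gives $u_\A(\bv)=\P_\bv(D_0,\,\bX_\infty\in A)$. The intersection theorem of \cite{LPS} gives $D_n\subseteq\Delta$ a.s., while on $\Delta$ transience implies that $D_n$ holds for all large $n$. By the Markov property and martingale convergence,
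\[
u_\A(\bX_n)=\P(D_n,\,\bX_\infty\in A\mid\bX_0,\ldots,\bX_n)\longrightarrow\one(\Delta,\,\bX_\infty\in A)\quad\text{in }L^1 .
\]
This proves \eqref{eq:HA}. The event in \eqref{eq:HA} is unchanged by removing a step from any one walk, so $H_\A$ is separately harmonic.

Since $u_\A\le H_\A$, no tuple has the property if $H_\A\equiv0$. Otherwise the last display gives $\sup u_\A=1$, so a.s.\ some tuple has it. Finally, $H_\A(\bX_n)$ converges to an indicator, so a constant $H_\A$ equals $0$ or $1$. In the latter case $H_{\neg\A}\equiv0$.
\end{proof}

We can also pass from functions to properties. Given a bounded invariant function $H$ of $k$ vertices and a real number $q$, define $\A(H,q)$ to be the following tail property. Each of the $k$ components contains a ray $\gamma^i$, unique up to finite changes, and
\[
\limsup_{n_1}\cdots\limsup_{n_k}H(\gamma^1_{n_1},\ldots,\gamma^k_{n_k})>q .
\]

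\begin{corollary}\label{C:converse}
Suppose that $\Delta$ holds a.s., as it always does when $k=1$. If $H$ is bounded, invariant, separately harmonic and non-constant on $G$, then there is a rational $q$ such that a.s.\ some tuples of distinct trees have property $\A(H,q)$ and others do not.
\end{corollary}

\begin{proof}
Let $\phi$ be as in Lemma~\ref{L:product}. Iterated limits are preserved by passing to subsequences, so we may take $A=\{\phi>q\}$ for this property. Choose $q$ with $0<\P_\bv(\phi(\bX_\infty)>q)<1$, and apply Corollary~\ref{C:harmonic} to the property and its negation.
\end{proof}

\subsection{Single trees}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
On a recurrent network the WUSF is connected and bounded harmonic functions are constant. We may therefore assume that $G$ is transient, so that the trees are one-ended by Theorem~\ref{T:ends}.

Every $1$-component property $\A$ is essentially tail on almost every $G$. Indeed, suppose that $\omega,\omega'\in\Omega_G$ and that $\omega\symdif\omega'$ and $K_\omega(v)\symdif K_{\omega'}(v)$ are finite. A vertex far along the future of $v$ in $\omega$ lies in both trees of $v$ and in an infinite component of $\omega\cap\omega'$, so Proposition~\ref{P:branch} gives \eqref{eq:tail}.

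The limit in \eqref{eq:HA} defines an invariant function, which is a.s.\ harmonic. If all bounded invariant harmonic functions are constant, Corollary~\ref{C:harmonic} gives indistinguishability. Conversely, suppose that such a function $h$ is non-constant with positive probability. By Corollary~\ref{C:converse} and countability, there is a deterministic rational $q$ for which $\A(h,q)$ distinguishes trees with positive probability.
\end{proof}

The proof also describes all the ways in which trees can differ. On a transient unimodular network, for any component property $\A$, the function $v\mapsto\WUSF_G((G,\F,v)\in\A)$ is harmonic. Almost surely, it tends to $1$ along the ray of each tree with property $\A$ and to $0$ along the ray of every other tree.

\subsection{Pairs of trees}

Let $(X_n)_{n\ge0}$ and $(X_{-n})_{n\ge0}$ be independent walks from $\rho$. Let $\M$ be the law of $(G,(X_n)_{n\in\Z})$ weighted by $c(\rho)$, a $\sigma$-finite measure. It is invariant under the time shift $\theta$. To see this, apply the mass-transport principle, sending from $x$ to $y$ the conductance between them times the expectation of a test function given $X_0=x$ and $X_1=y$.

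\begin{lemma}\label{L:double}
Let $(G,\rho)$ be unimodular and satisfy \eqref{eq:rec}. Then every bounded invariant separately harmonic function $H$ of two vertices is a.s.\ constant on $G$.
\end{lemma}

\begin{proof}
Let $Y$ be the limit of the martingale $Y_n=H(X_{-n},X_n)$. For $m,n\ge0$,
\begin{equation}\label{eq:twosided}
H(X_{-m},X_n)=\E[Y\mid G,X_{-m},\ldots,X_n].
\end{equation}
Thus $H(X_{1-n},X_{n+1})\to Y$ as well, and $Y\circ\theta=Y$ almost everywhere.

Fix $M$. Let $B^+$ and $B^-$ be the events that $c(X_n)\le M$ for infinitely many positive, respectively negative, $n$. Given $(G,\rho)$ they are independent and have the same probability $b$. The set $S=\{c(X_0)\le M\}\cap B^+$ has finite $\M$-measure. The first return map $R:S\to S$ of $\theta$ is injective and sends each measurable set to one of the same measure. It is therefore invertible modulo null sets. In particular $S\subseteq B^-$ modulo null sets, so $b(1-b)=0$ when $c(\rho)\le M$. Hence $S$ agrees modulo null sets with $\{c(\rho)\le M,\ b=1\}$, which depends only on $(G,\rho)$.

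Since $R$ preserves both $Y$ and the restriction of $\M$ to $S$,
\[
\int_S|Y-Y_n\circ R^{\pm n}|\,d\M=\int_S|Y-Y_n|\,d\M\longrightarrow0 .
\]
The map $R^n$ shifts time by at least $n$, so $Y_n\circ R^n$ is a function of $G$ and the forward walk. Likewise $Y_n\circ R^{-n}$ is a function of $G$ and the backward walk. Given $(G,\rho)$, the variable $Y$ is thus a function of each of two independent walks, and is constant, on $S$. By \eqref{eq:rec}, the sets $S$ increase to a set of full measure as $M\to\infty$. Now \eqref{eq:twosided} shows that $H$ is constant.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:pairs} and \ref{T:pairssimple}]
Lemma~\ref{L:double} applies in particular to functions of one vertex. Theorem~\ref{T:main} then gives indistinguishability of the trees of both forests. For pairs we may assume that $G$ is transient. If $\A$ is a tail $2$-component property, then the function $H_\A$ of \eqref{eq:HA} is invariant, bounded and separately harmonic. It is constant by Lemma~\ref{L:double}, and Corollary~\ref{C:harmonic} applies. Finally, under \eqref{eq:moment} the measure $\M$ is finite, and Poincar\'e recurrence gives \eqref{eq:rec}.
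\end{proof}

\section{Every order of indistinguishability occurs}\label{S:range}

This section proves Theorem~\ref{T:range}. On a nonamenable Cayley graph, the expected number of intersections of independent walks from $u$ and $v$ is $\sum_n(n+1)p_n(u,v)<\infty$. Thus $\Delta$ holds a.s., and Corollaries~\ref{C:harmonic} and~\ref{C:converse} give the following.

\begin{lemma}\label{L:criterion}
On a nonamenable Cayley graph, $j$-tuples of WUSF trees are indistinguishable by automorphism-invariant tail properties if and only if every bounded, automorphism-invariant, separately harmonic function on $V^j$ is constant.
\end{lemma}

\subsection{The construction}

Fix a finite $k\ge2$ and put $d=k+1$. Fix a multiple $M$ of $d$ with $2d^2/M<d!/d^d$.

\emph{The lamps.} A \textbf{cell} is a copy of the graph on $\{1,\ldots,d\}\times\{\pm1\}$ in which vertices with different first coordinates are adjacent. Its \textbf{facets} are its maximal cliques $\{(i,\varepsilon_i):1\le i\le d\}$, and the \textbf{sign} of a facet is $\prod_i\varepsilon_i$. The group $Q\cong\Z_2^{d-1}$ of even sign changes acts simply transitively on the facets of each sign. Let $Q_i\cong\Z_2^{d-2}$ be the stabilizer of $(i,1)$.

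Consider the graph of groups with two vertices, carrying $Q$ and $P=\Z_2^{d-2}\times\Z_{M/d}$, joined by $d$ edges. The $i$th edge carries $Q_i$, embedded in $P$ as the first factor. Let $L$ be its fundamental group and $\T$ its Bass--Serre tree \cite{Serre}. Call the vertices of $\T$ of type $P$ \textbf{points}; they have degree $M$. The neighbours of the base vertex of type $Q$ form the $Q$-set $\bigsqcup_iQ/Q_i=\{1,\ldots,d\}\times\{\pm1\}$. Make this set a cell, the \textbf{base cell}, and transport this structure by $L$.

We obtain a graph $\Lambda$ on the points, made of cells glued along the incidence tree $\T$, with $M$ cells at each point. The group $L$ is nonamenable and preserves signs. It acts simply transitively on the facets of $\Lambda$ of each sign, and transitively on points with finite stabilizers. Fix a positive facet $b_+$ and a negative facet $b_-$ of the base cell.

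\emph{The lamplighter graph.} The vertices of $G$ are the pairs $(z,\lambda)$, with $z\in\Z$ and $\lambda=(\lambda_i)_{i\in\Z}$, such that
\begin{itemize}\itemsep0pt
\item $\lambda_z$ is a point;
\item for $i>z$, $\lambda_i$ is a positive facet, equal to $b_+$ for all but finitely many $i$;
\item for $i<z$, $\lambda_i$ is a negative facet, equal to $b_-$ for all but finitely many $i$.
\end{itemize}
We call $z$ the \textbf{level}. A \textbf{local edge} moves $\lambda_z$ to a neighbour in $\Lambda$. A \textbf{cross edge} joins $(z,\lambda)$ to $(z+1,\lambda')$ when $\lambda_z\in\lambda'_z$, $\lambda'_{z+1}\in\lambda_{z+1}$, and all other coordinates agree. The graph is connected. Every vertex has $M(2d-2)$ local edges, and $Md2^{d-2}$ cross edges in each direction.

\emph{The Cayley graph.} The wreath product $\Gamma=L\wr\Z$ acts on $G$ transitively, with stabilizers isomorphic to $P$. Fix a vertex $o$ of level $0$ whose lamps at $i\neq0$ are $b_\pm$. Let $G'$ be the Cayley graph of $\Gamma$ with generators $\{\gamma:\gamma o\text{ is adjacent to }o\}$. It is obtained from $G$ by replacing each vertex by $|P|$ copies and each edge by a complete bipartite graph. This nonamenable Cayley graph is our example. Its random walk projects to the random walk on $G$.

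\subsection{Automorphisms}

\begin{lemma}\label{L:aut}
Every automorphism of $G$ has the form $(z,\lambda)\mapsto(\sigma z,\lambda')$ with $\lambda'_{\sigma i}=\psi_i\lambda_i$, where $\sigma$ is an isometry of $\Z$ and the $\psi_i$ are automorphisms of $\Lambda$. The $\psi_i$ preserve all signs if $\sigma$ is a translation, and reverse all signs if $\sigma$ is a reflection.
\end{lemma}

\begin{proof}
A cross edge lies in $2d-2$ triangles, and a local edge lies in $2d-4+d2^{d-2}>2d-2$. An automorphism therefore permutes the components formed by the local edges, which we call \textbf{fibres}. A fibre is a copy of $\Lambda$, specified by its level $z$ and by $(\lambda_i)_{i\ne z}$.

Fibres at levels $z$ and $z+1$ are adjacent exactly when they agree outside $\{z,z+1\}$. So two fibres adjacent to a fibre $\Phi$ have infinitely many common neighbours if they are on the same side of $\Phi$, and only one otherwise. By connectivity, the automorphism acts on levels by an isometry $\sigma$.

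On each fibre $\Phi$, of level $z$, it induces an automorphism $\psi_\Phi$ of $\Lambda$. For a negative facet $b$, the neighbouring fibre at level $z+1$ with $\lambda_z=b$ is attached to $\Phi$ at exactly the points of $b$. Its image therefore has lamp $\psi_\Phi b$ at $\sigma z$. The same holds for positive facets and level $z-1$. This proves the assertion about signs.

A component of the subgraph induced by the levels greater than $z$ consists of all vertices in those levels with given $(\lambda_i)_{i\le z}$. Its image is connected and avoids level $\sigma z$, so the lamp at $\sigma z$ is constant on the image. Hence $\psi_\Phi b$ does not depend on the lamps of $\Phi$ to the right of $z$. Each point is an intersection of negative facets, so neither does $\psi_\Phi$. Symmetrically, $\psi_\Phi$ does not depend on the lamps to the left of $z$. Writing $\psi_z$ for this map, we have shown that the image of any vertex has lamp $\psi_z\lambda_z$ at $\sigma z$.
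\end{proof}

No automorphism of this form moves exactly two vertices, so distinct vertices of $G$ have distinct neighbourhoods. Automorphisms of $G'$ therefore descend to $G$, and those of $G$ clearly lift. A harmonic function on $G'$ takes equal values at all copies of a vertex. Thus the condition in Lemma~\ref{L:criterion} may be checked on $G$ in place of $G'$.

\subsection{The Poisson boundary}

Each step of simple random walk on $\Lambda$ changes its $\T$-distance from its starting point by $-2$, $0$ or $2$, and the change is $2$ with conditional probability at least $1-1/M$. The walk therefore converges to an end of $\T$. Its distance at any fixed time from the ray to that end has an exponential tail, uniformly in the time. Let $\nu_x$ be the law of the end for the walk from $x$. These laws are equivalent. Put $\nu_\pm=d^{-1}\sum_{x\in b_\pm}\nu_x$.

\begin{lemma}\label{L:poisson}
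For the walk on $G$ from $o$, each lamp $\lambda_i$ converges a.s.\ to an end $\eta_i$ of $\T$. The $\eta_i$ are independent, with law $\nu_+$ for $i>0$ and $\nu_-$ for $i<0$. The limit of any bounded harmonic function along the walk is a.s.\ a function of $\eta=(\eta_i)_{i\in\Z}$.
\end{lemma}

\begin{proof}
The level performs a lazy simple random walk on $\Z$, and so visits every site infinitely often. Given its trajectory, the lamps evolve independently. At the first visit to $i\ne0$, lamp $i$ becomes a uniform point of $b_\pm$. A local step moves it by simple random walk on $\Lambda$. Between a departure from $i$ and the next return, it chooses a uniform facet of a given sign through its point, and then a uniform point of that facet. Each edge of $\Lambda$ lies in $2^{d-3}$ facets of each sign, so this is a step of simple random walk with holding probability $1/d$. The first two assertions follow.

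For the third we use Kaimanovich's entropy criterion \cite[\S4]{Kai00}. It states that, for simple random walk on a Cayley graph, an equivariant shift-invariant function $\eta$ of the path generates the Poisson boundary if the conditional entropy of $X_n$ given $\eta$ is $o(n)$. We apply it to $G'$.

With probability tending to one, the level stays in $[-n^{2/3},n^{2/3}]$ up to time $n$. By the exponential tail and a union bound, each lamp in this interval also stays within distance $n^{1/4}$ of the first $2n+2$ vertices of the ray from the base cell to its limit. Given $\eta$, this leaves at most $\exp(O(n^{11/12}))$ possibilities for $X_n$. In all cases there are at most $\exp(O(n))$ possibilities. The conditional entropy is therefore $o(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:range}}

\begin{proof}
Consider $j$ independent walks on $G$, and let $\zeta_i=(\eta^1_i,\ldots,\eta^j_i)$ collect their limits at site $i$. Only null sets will matter, so we may replace the law of $\zeta_0$ by an equivalent one. We thus take the $\zeta_i$ to be independent, with law $\nu_+^{\otimes j}$ for $i\ge0$ and $\nu_-^{\otimes j}$ for $i<0$. The action of $\Gamma$ preserves this measure class.

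\emph{The case $j\le k$.} Let $H$ be bounded, automorphism-invariant and separately harmonic. By Lemmas~\ref{L:product} and~\ref{L:poisson}, its limit along the walks is a function $\phi(\zeta)$. This function is invariant almost everywhere under each element of the countable group $\Gamma$, so we may take it to be exactly invariant.

Condition on the orbits of all the $\zeta_i$ under the diagonal action of the finite group $Q$. The $\zeta_i$ remain independent, and $\phi$ is unchanged when finitely many of them move within their orbits. By Kolmogorov's zero--one law, $\phi$ is a.s.\ a function of the sequence of orbits.

The $Q$-average of $\nu_\pm^{\otimes j}$ is obtained by choosing a uniform facet of sign $\pm$ in the base cell, choosing $j$ independent uniform points of it, and running a walk on $\Lambda$ from each. These points reveal at most $d-1$ of the coordinates $\varepsilon_1,\ldots,\varepsilon_d$ of the facet. Any $d-1$ coordinates are independent and uniform, whatever the sign. The two averages are therefore equal, and the orbits form an i.i.d.\ sequence. Since $\phi$ is shift-invariant, it is a.s.\ constant, and $H$ is constant.

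\emph{The case $j>k$.} By ignoring variables, it suffices to treat $j=d$. Given $d$ ends of $\T$, suppose there is a cell from which the rays to these ends leave through the $d$ points of a facet. In that case let $s$ be the sign of the facet, and otherwise let $s=0$. Since $d\ge3$, such a cell is the median in $\T$ of any three of the ends, so it is unique.

To sample from $\nu_\pm^{\otimes d}$, choose independent uniform points $x_1,\ldots,x_d$ of $b_\pm$ and run a walk from each. By the symmetry of $\Lambda$, the first cell on the ray from $x_r$ to the resulting end is uniform among the $M$ cells at $x_r$. With probability at least $1-d^2/M$, these $d$ cells are distinct and different from the base cell. On this event $s=\pm1$ if the $x_r$ are distinct. If two of them coincide, then some three ends have a point as their median, and $s=0$. Therefore
\[
\pm\int s\,d\nu_\pm^{\otimes d}\ \ge\ \frac{d!}{d^d}-\frac{2d^2}{M}>0,
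\]
and $s=0$ has positive probability under both laws.

Define $(S_i)_{i\in\Z}$ by $S_0=0$ and $S_i-S_{i-1}=s(\zeta_i)$. Then $S_i\to+\infty$ a.s.\ in both directions. Let $\mathscr E$ be the event that $S$ attains its minimum exactly once. By Lemma~\ref{L:aut}, an automorphism of $G$ either shifts the sequence $s(\zeta_i)$, or reverses its order and changes its signs. This translates or reflects $S$, up to an additive constant, and so preserves $\mathscr E$.

With positive probability, independently of $\zeta_0$, we have $S_i>S_0$ for all $i>0$ and $S_i>S_{-1}$ for all $i<-1$. On this event $\mathscr E$ holds if and only if $s(\zeta_0)\neq0$. Hence $\mathscr E$ has probability strictly between $0$ and $1$. It follows that $\bv\mapsto\P_\bv(\mathscr E)$ is a non-constant, bounded, automorphism-invariant, separately harmonic function. By Lemma~\ref{L:criterion}, this proves the theorem for finite $k$.

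\emph{The case $k=\infty$.} Take the standard Cayley graph of $F_2\wr\Z$, where $F_2$ is the free group on two generators. A step either changes the level by one or multiplies the current lamp by a generator or its inverse. The proof of Lemma~\ref{L:poisson} applies with the $4$-regular tree in place of both $\Lambda$ and $\T$. All lamps now start at the identity, so their limits are i.i.d. For every $j$, the limit of a bounded invariant separately harmonic function on $V^j$ is thus a shift-invariant function of an i.i.d.\ sequence, and is constant. Lemma~\ref{L:criterion} completes the proof.
\end{proof}

\end{document}
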